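\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{defi}[teo]{Definition}
\newtheorem{algo}[teo]{Construction}
\newtheorem{ex}[teo]{Example}

\newcommand{\OO}{{\cal O}}
\newcommand{\DD}{{\cal D}}
\newcommand{\QQ}{{\cal Q}}
\newcommand{\PP}{{\cal P}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf STEP #1:}}

\begin{document}
\title{Large girth, matroids and pure order ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Stanley conjectured that the $h$-vector of every matroid is a pure $O$-sequence. A matroid of rank $r$ is $p$-paving if all its circuits have more than $r-p$ elements. The conjecture is known for $p=1$, and it becomes the general problem when $p$ is unrestricted. We prove that for every $p$ it holds for all but finitely many loopless cosimple $p$-paving matroids, with no restriction on the rank or the corank. In particular, for each $p$ there are at most finitely many $3$-connected $p$-paving counterexamples.}
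\end{abstract}

\section{Introduction}

This paper concerns the $h$-vectors of matroid independence complexes. These vectors are $O$-sequences \cite{Stanley}: each one counts, degree by degree, the monomials of an order ideal. They are also log-concave \cite{BST}. An $O$-sequence is called \emph{pure} if the order ideal can be chosen with all its maximal monomials in a single degree, and the central open problem of the subject is the following.

\begin{conj}\label{Stanley}{\bf (Stanley, 1977)} Every matroid $h$-vector is a pure $O$-sequence.
\end{conj}

Merino \cite{Merino} proved the conjecture for cographic matroids, Schweig \cite{Schweig} for lattice path matroids, and Oh \cite{Oh} for cotransversal matroids. Merino, Noble, Ram\'irez-Iba\~nez and Villarroel-Flores \cite{MNRV} settled the paving case. H\`a, Stokes and Zanello \cite{HSZ} treated rank three, and De Loera, Kemper and Klee \cite{DKK} treated corank two and all matroids on at most nine elements. Constantinescu, Kahle and Varbaro \cite{CKV} proved it for truncations and for matroids whose last $h$-number is at most five. Klee and Samper \cite{KS} reduced a stronger conjecture to a finite computation in each rank, and carried out that computation in rank four. Recently Oh \cite{Oh26} recovered several of these results by a common construction, and verified the conjecture for the Wagner and Petersen graphs.

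The paving theorem and the results in small rank have something in common. In both, every entry of the $h$-vector except the last few is as large as the number of variables allows. Following Rajpal \cite{Rajpal}, call a matroid of rank $r$ \emph{$p$-paving} if every circuit has more than $r-p$ elements. Paving matroids are the $1$-paving ones, every loopless matroid of rank at most $p+1$ is $p$-paving, and every matroid is $p$-paving for some $p$. A matroid is \emph{cosimple} if it has no coloops and no two elements in series. Our main result deals with every level of this hierarchy.

\begin{teo}\label{main} For every $p$ there is an integer $n_0(p)$ such that Conjecture \ref{Stanley} holds for all loopless cosimple $p$-paving matroids with at least $n_0(p)$ elements.
\end{teo}

The threshold does not depend on the rank or the corank. The theorem therefore covers all large loopless cosimple matroids of any fixed rank, and it also covers families of unbounded rank that are far from paving, such as point configurations on curves of any fixed genus (Corollary \ref{curves}). When the rank is large and the corank is at least proportional to it, elements in series may be allowed (Theorem \ref{middle}). We do not settle Conjecture \ref{Stanley} itself, and our argument gives no explicit value for $n_0(p)$.

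The proof does not assign monomials to bases. We first realize an initial part of the $h$-vector by a standard construction. We then realize the remaining entries approximately, and correct the errors exactly. How this is done depends on the ratio of corank to rank, and the three possibilities occupy Sections \ref{sec:rank}, \ref{sec:middle} and \ref{sec:corank}.

Several ingredients come from earlier work. The decomposition into boxes is the numerical form of Chari's ear decomposition \cite{Chari}, and we combine it with the splitting of the $h$-vector used by Klee and Samper \cite{KS}. The construction of pure order ideals from differentiable $O$-sequences is in \cite{BMMNZ}. To apply it we use the intersection numbers of Berget, Spink and Tseng \cite{BST}, and an induction modeled on Frankl's proof of the Kruskal--Katona theorem \cite{Frankl}. Coloring monomials by weighted sums of exponents goes back to Graham and Sloane \cite{GS}, and appears in \cite{MNRV}.

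\section{Preliminaries}

We follow \cite{Oxley} for matroid terminology. Throughout, $M$ is a matroid on a set $E$, of rank $r$ and corank $k$, and $n=r+k$. Its $h$-vector is defined by
\[
a_M(t):=T_M(t,1)=\sum_{I\text{ independent}}(t-1)^{r-|I|}=\sum_{j=0}^r h_j\,t^{r-j}.
\]
We set $h_j=0$ for other values of $j$, and $g_j:=h_j-h_{j-1}$. Deleting loops and coloops does not change these sequences. If $M$ is loopless then $h_1=k$. If $e$ is neither a loop nor a coloop, then $a_M=a_{M\setminus e}+a_{M/e}$, that is,
\begin{equation}\label{dc}
h_j(M)=h_j(M\setminus e)+h_{j-1}(M/e).
\end{equation}
If $M$ is loopless then $\sum_e a_{M/e}=\sum_I|I|(t-1)^{r-|I|}=ra_M-(t-1)a_M'$, that is,
\begin{equation}\label{avg}
\sum_{e\in E}h_j(M/e)=(j+1)h_{j+1}+(r-j)h_j.
\end{equation}
The $h$-vector is log-concave and has no internal zeros \cite{BST}. In particular, if $j\ge0$ and $g_{j+1}>0$, then $g_j>0$.

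Let $N(k,j):=\binom{k+j-1}{j}$ be the number of monomials of degree $j$ in $k$ variables. If $M$ is loopless then $h_j\le N(k,j)$. If $M$ is $p$-paving then equality holds for $j\le r-p$, because $h_j$ depends only on $n$, $r$ and the numbers of independent sets of size at most $j$. We always assume $p\ge1$.

An \emph{order ideal} $\OO$ is a finite nonempty set of monomials in $x_1,x_2,\dots$ that is closed under taking divisors. We write $\OO_j$ for its part of degree $j$. It is \emph{pure of degree $r$} if all its maximal elements have degree $r$. The \emph{shadow} $\partial A$ of a set $A$ of monomials of degree $j$ is the set of their divisors of degree $j-1$.

Order the monomials of each degree by declaring $u<v$ if $u$ has the smaller exponent at the largest index where they differ. Let $L_j(m)$ be the initial segment of size $m$ in degree $j$, and let $\partial_j(m):=|\partial L_j(m)|$. We use three facts.
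\begin{enumerate}
\item[(M1)] The shadow of an initial segment is an initial segment, and any $m$ monomials of degree $j$ have a shadow of size at least $\partial_j(m)$. This is Macaulay's theorem \cite{Macaulay}.
\item[(M2)] If $L$ is an initial segment, then $x_1\partial L$ is the set of members of $L$ divisible by $x_1$. In particular $\partial_j(m)\le m$.
\item[(M3)] If $A$ consists of monomials of degree $j$ in $\kappa$ variables, then $j|A|\le(\kappa+j-1)|\partial A|$.
\end{enumerate}
Fact (M2) holds because replacing a variable by $x_1$ does not move a monomial later in the order. For (M3), count the pairs $(w,l)$ with $wx_l\in A$, weighting each by the exponent of $x_l$ in $wx_l$.

\begin{lem}\label{shadow} For $j\ge1$ we have $\partial_{j+1}(a+b)\le\max\{b,\ \partial_{j+1}(a)+\partial_j(b)\}$.
\end{lem}
\begin{proof} Let $B=L_j(b)$, and let $A$ consist of the first $a$ monomials of degree $j+1$ in $x_2,x_3,\dots$. By (M2), the shadow of $A\cup x_1B$ is $\partial A\cup B$. It has $\partial_j(b)$ members divisible by $x_1$. The other members form the union of two initial segments in $x_2,x_3,\dots$, of sizes $\partial_{j+1}(a)$ and $b-\partial_j(b)$. Now apply (M1).
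\end{proof}

In Sections \ref{sec:rank}--\ref{sec:corank} the matroid $M$ runs through a sequence, and asymptotic notation refers to that sequence. To prove that only finitely many members are counterexamples, it suffices to show that every subsequence contains a member that is not. We therefore pass to subsequences freely, and discard finitely many terms without comment.

\section{Decompositions of the $h$-vector}

\begin{defi} A \emph{box} is a polynomial $\tau(t)=\prod_{l=1}^m(1+t+\dots+t^{\lambda_l})$ with all $\lambda_l\ge1$. Its \emph{width} is $m$. The empty product $1$ is a box of degree zero.
\end{defi}

A box is monic and palindromic, and it counts by degree the divisors of a monomial with exponents $\lambda_1,\dots,\lambda_m$. There are finitely many boxes of each degree $d$, and each satisfies $\tau(0)=1$ and $\tau(1)\le2^d$.

\begin{lem}\label{boxes} If $M$ has no coloops, then $a_M$ is a sum of boxes of width at most $k$. If $M$ is cosimple, the sum can be chosen so that, for every $d$, the number $c_d$ of boxes of degree $d$ satisfies
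\[
c_d\ge8^{-r}\sum_{l\ge d}c_l.
\]
\end{lem}
\begin{proof} We prove the first statement by induction. The case $r=0$ is clear. Otherwise let $S$ be the series class of a non-loop element, and let $w=|S|$. If $S$ is a circuit then $a_M=(1+\dots+t^{w-1})a_{M\setminus S}$. If it is not, then
\[
a_M=(1+\dots+t^{w-1})a_{M\setminus S}+a_{M/S}.
\]
These minors have no coloops, and $M\setminus S$ has corank $k-1$. This proves the first statement. One of the boxes has degree $r$, since $a_M$ does.

Next we claim that a cosimple matroid has such a decomposition containing a box of each degree $0,\dots,r$. Indeed, for a non-loop $e$, the matroid $M\setminus e$ has no coloops and has rank $r$, while $M/e$ is cosimple of rank $r-1$. The claim follows from $a_M=a_{M\setminus e}+a_{M/e}$ by induction.

Finally, let $B_1$ be a basis of $M$, let $B_2$ be a basis of $M\setminus B_1$, and let $B_3$ be a basis of $M\setminus(B_1\cup B_2)$. Put $Z=B_1\cup B_2\cup B_3$. A cocircuit that is not contained in $Z$ meets each $B_i$, since $B_i$ spans $E-Z$. So every cocircuit has at least three elements in $Z$. Grouping the independent sets by their intersection with $E-Z$, as in \cite[Corollary 3.5]{KS}, gives
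\[
a_M=\sum_{I\subseteq E-Z\text{ independent}}a_{(M/I)|Z}.
\]
Each matroid $(M/I)|Z$ is a contraction of the cosimple matroid $M|(Z\cup I)$, so it is cosimple. Decompose each of them as in the claim. The number of boxes in one such decomposition is its constant term, which is at most $2^{|Z|}\le8^r$. If it contains a box of degree at least $d$, then it contains one of degree exactly $d$.
\end{proof}

The next identity is useful for matroids of large girth, because it involves only contractions of small rank.

\begin{lem}\label{circuits} Suppose that $e$ is neither a loop nor a coloop. Put $A(t)=\sum_sA_st^s:=\sum_{C\ni e}a_{M/C}(t)$, where $C$ runs over the circuits containing $e$. Then
\[
(1-t)a_M=A-t\,a_{M\setminus e}.
\]
Equivalently, $A_0=h_r$ and $g_{r-s}=h_{r-s}(M\setminus e)-A_{s+1}$ for $s\ge0$.
\end{lem}
\begin{proof} The polynomial $a_{M\setminus e}-(t-1)a_{M/e}$ is the sum of $(t-1)^{r-|I|}$ over the independent sets $I\not\ni e$ for which $I\cup e$ is dependent. Such a set is uniquely the union of $C-e$, for a circuit $C\ni e$, and an independent set of $M/C$. Hence this polynomial equals $A$. Now substitute $a_{M/e}=a_M-a_{M\setminus e}$.
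\end{proof}

\begin{cor}\label{tail} If $M$ is $p$-paving and has no loops or coloops, then $h_j\le2^ph_r$ for all $j$.
\end{cor}
\begin{proof} Each $M/C$ has no coloops and has rank $r-|C|+1\le p$. So $A$ is a sum of $A_0=h_r$ boxes of degree at most $p$. Lemma \ref{circuits} gives $h_{r-s}\le A_0+\dots+A_s\le A(1)\le2^ph_r$.
\end{proof}

\begin{ex} The Fano matroid has $a_M=t^3+4t^2+10t+13$, and $a_{M\setminus e}=t^3+3t^2+6t+6$. The element $e$ lies in three circuits of size three, each with $a_{M/C}=t+3$, and in four circuits of size four, each with $a_{M/C}=1$. Thus $A=3t+13$, which is the sum of three boxes $1+t$ and ten boxes $1$. Both sides of the identity in Lemma \ref{circuits} equal $13-3t-6t^2-3t^3-t^4$.
\end{ex}

\section{The increasing part of the $h$-vector}\label{sec:increasing}

For a matroid without coloops, $(g_0,\dots,g_{\lfloor r/2\rfloor})$ is an $O$-sequence \cite{Hausel,Swartz}. We need the same conclusion for as long as the $g_j$ stay positive.

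We first recall what we use about the Chow ring of the dual matroid $M^*$, assuming that $M$ has no coloops. This ring has a generator $\xi_F$ for each nonempty proper flat $F$ of $M^*$. The product $\xi_F\xi_G$ vanishes when $F$ and $G$ are incomparable, and $\alpha=\sum_{F\ni e}\xi_F$ does not depend on $e$. The top degree is $\kappa:=k-1$. For $1\le m<n$ put
\[
\gamma_m=\sum_F\min\{|F|,m\}\,\xi_F-m\alpha.
\]
These classes have the following properties.
\begin{enumerate}
\item[(C1)] $\deg(\gamma_{i+1}\cdots\gamma_{i+\kappa})=\kappa!\,[t^i]\,T_{M^*}(1,t)=\kappa!\,h_{r-i}$. See \cite[Corollary 1.6]{BST}.
\item[(C2)] If $|F|=m$ then $\xi_F\gamma_m=0$. If $m_1,\dots,m_{\kappa-1}>|F|$, then $\deg(\xi_F\gamma_{m_1}\cdots\gamma_{m_{\kappa-1}})$ vanishes unless $F$ has rank one, and in that case it is the degree of $\gamma_{m_1-|F|}\cdots\gamma_{m_{\kappa-1}-|F|}$ for $M^*/F$. See \cite[Section 2.2]{KK}.
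\item[(C3)] The $\gamma_m$ are nef. So a product of $\kappa$ of them, or of $\kappa-1$ of them and one $\xi_F$, has nonnegative degree. If $\Omega$ is a product of $\kappa-2$ of them, then the form $\langle y,z\rangle=\deg(yz\Omega)$ on classes of degree one has at most one positive eigenvalue. This is the mixed Hodge--Riemann relation \cite[Theorem 8.9]{AHK}, as used in \cite{BST}.
\end{enumerate}

\begin{lem}\label{hodge} Suppose that $M$ has no loops or coloops, that $j\ge1$, and that $g_{j+1}>g_j>0$. Then $g_{j+1}(M\setminus e)\ge g_{j+1}-g_j$ for every $e$.
\end{lem}
\begin{proof} We have $\kappa\ge2$, because an $O$-sequence in two variables increases by at most one in each step. Put $i=r-j\ge1$, $\Omega=\gamma_{i+2}\cdots\gamma_{i+\kappa-1}$ and $u_m=\gamma_m-\gamma_{m+1}$. Then $u_m-u_{m-1}=\sum_{|F|=m}\xi_F$, so $u_m\gamma_m=u_{m-1}\gamma_m$ by (C2). Writing $u=u_{i+1}$ and telescoping, we get
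\[
(\gamma_{i+1}-\gamma_{i+\kappa})\Omega=(\kappa-1)u\Omega.
\]
In the same way, (C1) gives
\[
\kappa!\,g_{j+1}=\deg\big((\gamma_i-\gamma_{i+\kappa})\gamma_{i+1}\Omega\big)=\kappa\langle u,\gamma_{i+1}\rangle,\qquad
\kappa!\,g_j=\deg\big((\gamma_{i+1}-\gamma_{i+\kappa+1})\gamma_{i+\kappa}\Omega\big)=\kappa\langle u,\gamma_{i+\kappa}\rangle.
\]
Therefore $\langle u,\gamma_{i+1}\rangle>0$ and $\langle u,u\rangle=(\kappa-2)!\,(g_{j+1}-g_j)>0$.

Now write $u=y-z$, where
\[
y=\sum_{F\ni e,\ |F|\le i+1}\xi_F,\qquad z=\sum_{F\not\ni e,\ |F|>i+1}\xi_F.
\]
The flats in the first sum are incomparable with those in the second, so $yz=0$. Let $F$ be the closure of $e$ in $M^*$. Then $a_{M\setminus e}(t)=t^{|F|-1}T_{M^*/F}(1,t)$, and (C1) and (C2) give
\[
\langle y,\gamma_{i+1}\rangle=(\kappa-1)!\,h_{j+1}(M\setminus e),\qquad\langle y,\gamma_{i+\kappa}\rangle=(\kappa-1)!\,h_j(M\setminus e).
\]
Hence $\langle y,y\rangle=\langle y,u\rangle=(\kappa-2)!\,g_{j+1}(M\setminus e)$. Since $\langle u,u\rangle=\langle y,y\rangle+\langle z,z\rangle$, it remains to show that $\langle z,z\rangle\le0$.

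Suppose that $\langle z,z\rangle>0$. Since $\langle u,z\rangle=-\langle z,z\rangle$, the class $u-cz$ has positive square for every $c\ge0$. We have $\langle z,\gamma_{i+1}\rangle\ge0$, so either $z$ or one of these classes is orthogonal to $\gamma_{i+1}$. By (C3), the form is negative semidefinite on the orthogonal complement of a class of positive square. As $\langle\gamma_{i+1},\gamma_{i+1}\rangle\ge0$, the class $\gamma_{i+1}$ must lie in the kernel of the form. This contradicts $\langle u,\gamma_{i+1}\rangle>0$.
\end{proof}

\begin{prop}\label{diff} If $j\ge0$ and $g_{j+1}>0$, then $g_j\ge\partial_{j+1}(g_{j+1})$.
\end{prop}
\begin{proof} We use induction on $n$, and may assume that $M$ has no loops or coloops. The statement is clear if $j=0$, and it follows from (M2) if $g_{j+1}\le g_j$. So assume that $j\ge1$ and $g_{j+1}>g_j>0$. By \eqref{avg},
\[
\sum_eg_j(M/e)=(j+1)g_{j+1}+(r-j+1)g_j>0.
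\]
Choose $e$ with $b:=g_j(M/e)>0$, and put $a:=g_{j+1}(M\setminus e)$. Then $g_{j+1}=a+b$ by \eqref{dc}. Lemma \ref{hodge} shows that $a>0$ and $b\le g_j$. By induction,
\[
g_j=g_j(M\setminus e)+g_{j-1}(M/e)\ge\partial_{j+1}(a)+\partial_j(b).
\]
Lemma \ref{shadow} completes the proof.
\end{proof}

All three of our constructions start from the following order ideal.

\begin{defi}\label{rods} Let $M$ be loopless, and suppose that $J\ge1$ and $g_J>0$. Let $\QQ$ consist of the first $g_j$ monomials of degree $j$ in $x_2,x_3,\dots$, for $0\le j\le J$. Put
\[
\DD=\{ux_1^a\ :\ u\in\QQ,\ \deg(ux_1^a)\le r\}.
\]
\end{defi}

By Proposition \ref{diff} and (M1), $\QQ$ is an order ideal, and its variables are $x_2,\dots,x_k$. So $\DD$ is pure of degree $r$, and $|\DD_j|=h_j$ for $j\le J$. In particular, Conjecture \ref{Stanley} holds when $g_r>0$.

\begin{lem}\label{segment} The set $\DD_J$ contains an initial segment $S$ with $\QQ_J\subseteq S$ and $|S|\ge g_J(k+J-1)/(k-1)$.
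\end{lem}
\begin{proof} Let $S$ be the initial segment ending at the last member $u^*$ of $\QQ_J$. If $x_1^aw\in S$ and $x_1\nmid w$, then $x_2^aw\le u^*$. Hence $w\in\QQ$, and so $S\subseteq\DD_J$. By (M2) and (M3), $g_J=|S|-|\partial S|\le|S|(k-1)/(k+J-1)$.
\end{proof}

\section{Stanley's conjecture in bounded rank}\label{sec:rank}

In this section $M$ is loopless and cosimple, $r\ge1$ is fixed, and $k\to\infty$. The idea is that variables are so plentiful that boxes can be attached to a common frame of negligible size. Since boxes of every relevant degree are abundant, a small change in their numbers pays for the frame.

Pass to a subsequence along which each ratio $h_j/h_{j-1}$ converges in $[0,\infty]$. Let $J$ be the largest index for which the limit is $\infty$, which exists because $h_1=k$. Put $H=h_J$. Then $h_{J-1}=o(H)$ and $h_r=O(H)$.

Decompose $a_M$ as in Lemma \ref{boxes}. A box of degree at least $r-j$ contributes between $1$ and $2^r$ to $h_j$. So there are $o(H)$ boxes of degree greater than $r-J$, while $c_d\ge16^{-r}H$ for each $d\le r-J$. Consequently, for each $d\le r-J$ some box $\tau_d$ of degree $d$ occurs $\Omega(H)$ times. In particular $h_r=\Omega(H)$.

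Call a monomial in $x_{r+2},x_{r+3},\dots$ a \emph{base}, and take $\QQ$ and $\DD$ from Definition \ref{rods}.

\begin{algo}\label{frame} {\bf A frame for the boxes.}
\step{1} Let $\kappa$ be maximal such that $\QQ_J$ contains every monomial of degree $J$ in $x_2,\dots,x_\kappa$. Let $B_J$ be the set of bases of degree $J$ in the variables up to $x_\kappa$.
\step{2} For $J<j\le r$, let $B_j$ be the set of bases of degree $j$ in the variables up to $x_{\kappa_j}$, where $\kappa_j$ is minimal such that $|B_j|\ge2h_r$.
\step{3} Let $\Sigma$ be the set of proper divisors of members of $B_J\cup\dots\cup B_r$, and put $B_j'=B_j-\Sigma$.
\step{4} Let $\OO^0$ consist of all monomials of degree at most $r$ that have the form $ux_1^a$ with $u\in\QQ-B_J'$, or the form $uw$ with $u\in\Sigma$ and $w$ a monomial in $x_1,\dots,x_{r+1}$.
\end{algo}

\begin{teo}\label{rank} In each rank, Conjecture \ref{Stanley} holds for all but finitely many loopless cosimple matroids.
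\end{teo}
\begin{proof} We have $\kappa=\Theta(H^{1/J})$ and $\kappa_j=O(H^{1/j})=o(\kappa)$. Hence $|\Sigma|=o(H)$, $|B_J'|=(1-o(1))H$, and $|B_j'|\ge h_r$ for $j>J$. The set $\OO^0$ is a pure order ideal of degree $r$, and it has $o(H)$ elements because $|\QQ|=H$. Every monomial of degree at most $J$ in $x_1,\dots,x_\kappa$ lies in $\DD$. So $\OO^0_j=\DD_j$ for $j<J$, and $\OO^0_J=\DD_J-B_J'$.

It follows that the polynomial
\[
T(t)=a_M(t)-\sum_j|\OO^0_j|\,t^{r-j}
\]
has degree $r-J$ and leading coefficient $|B_J'|$. It differs from the sum of the boxes of degree at most $r-J$ in our decomposition by an integer polynomial with coefficients $o(H)$. The boxes $\tau_0,\dots,\tau_{r-J}$ are monic, so this difference is an integer combination of them with coefficients $o(H)$. Each $\tau_d$ occurs $\Omega(H)$ times, and therefore $T$ is itself a sum of boxes. Exactly $|B_J'|$ of them have degree $r-J$, and there are $T(0)\le h_r$ in all.

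We can thus assign to each box of degree $r-j$ in this sum its own base $u\in B_j'$. If the box has parameters $\lambda_1,\dots,\lambda_m$, add to $\OO^0$ the monomials $uw$ with $w\mid x_2^{\lambda_1}\cdots x_{m+1}^{\lambda_m}$. These sets are disjoint from each other and from $\OO^0$, as one sees by comparing the parts of the monomials that are bases. The result is an order ideal because the proper divisors of $u$ lie in $\Sigma$. It is pure of degree $r$, and it has $h_j$ monomials of degree $j$ because boxes are palindromic.
\end{proof}

\section{Stanley's conjecture for large rank and corank}\label{sec:middle}

In this section $M$ is $p$-paving and has no coloops, $r\to\infty$, and $k\ge\varepsilon r$ for a fixed $\varepsilon>0$. We use $\DD$ for as long as the $h$-vector grows at essentially the largest possible rate. After that we use an initial segment in each degree, and we cover it by monomials of degree $r$ that have few divisors in the degrees between.

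\subsection{Covering initial segments}

Pass to a subsequence along which $(k+r)/r$ tends to some $R\in(1,\infty]$, and along which the ratios $\rho_j=h_j/h_{j-1}$ converge for $j=r-p,\dots,r$. We have $\rho_{r-p}\to R$. Let $J\in\{r-p,\dots,r\}$ be the largest index with $\rho_J\to R$, and put $H=h_J$. By log-concavity, $\lim\rho_j<R$ for $j>J$. Together with Corollary \ref{tail} and unimodality, this gives $h_j=\Theta(H)$ for $J\le j\le r$. If $R<\infty$ then $H=(1-o(1))N(k,J)$.

\begin{lem}\label{parameters} For each $j$ with $J\le j\le r$ there are integers $i$ and $\kappa$ such that
\[
h_j\le N(\kappa,j),\qquad\kappa/3\le i\le\kappa,\qquad(i+j)/j\to R,\qquad r^pN(i,j)=o(H).
\]
\end{lem}
\begin{proof} If $R<\infty$, take $\kappa=k$ and $i=k-\lceil\sqrt k\rceil$. Then $N(i,j)/N(k,j)\le(k/(k+j))^{\sqrt k}$, which is smaller than any fixed power of $1/r$.

If $R=\infty$, take the least $\kappa$ with $h_j\le N(\kappa,j)$, and put $i=\lfloor\kappa/2\rfloor$. We have
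\[
2^{\kappa+r}\ge N(\kappa,j)\ge h_j\ge2^{-p}N(k,r-p)\ge2^{-p}(k/r)^{r-p},
\]
so $\kappa/r\to\infty$. Hence $N(i,j)\le(2/3)^jN(\kappa-1,j)\le(2/3)^jh_j$.
\end{proof}

\begin{lem}\label{cover} Let $J\le j\le r$, and let $L$ be a nonempty initial segment of degree $j$ with $|L|\le h_j$. Then:
\begin{enumerate}
\item $|\partial L|\le h_j/R+o(H)$, where $1/\infty=0$.
\item There is a pure order ideal $\PP(L)$ of degree $r$ whose part of degree $j$ is $L$, and which has $o(H)$ monomials of degree greater than $j$.
\end{enumerate}
\end{lem}
\begin{proof} Take $i$ and $\kappa$ from Lemma \ref{parameters}. A \emph{fiber} is the set of all monomials of degree $j$ with prescribed exponents of $x_{i+1},x_{i+2},\dots$. Fibers are intervals in our order, of size at most $N(i,j)$. So $L$ is a union of complete fibers and at most one incomplete fiber. In a complete fiber, the proportion of monomials divisible by $x_1$ is at most $j/(j+i-1)$. Statement 1 follows from (M2).

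Put $s=r-j$ and $q=\lfloor i/p\rfloor$. Choose $s$ disjoint blocks of $q$ variables from $x_1,\dots,x_i$, and label the variables of each block by the elements of $\mathbb Z/q$. The \emph{color} of a monomial is the vector in $(\mathbb Z/q)^s$ whose $b$-th entry is the sum of the labels of its factors from block $b$, counted with multiplicity.

Fix a color $c$. Multiply each $u$ in a complete fiber of $L$ by one variable from each block, so that the product has color $c$. Multiply each $u$ in the incomplete fiber by $x_1^s$. Let $\PP(L)$ be the set of divisors of these products. In the first case, a divisor of degree $j$ lies in the fiber of $u$ or in an earlier fiber. In the second case it is at most $u$. So $\PP(L)_j=L$.

The products from the incomplete fiber have at most $r^pN(i,j)=o(H)$ divisors in each degree greater than $j$. Consider a divisor of degree $j+a$ of one of the other products, where $a\ge1$. Its color agrees with $c$ in at least $a$ entries. It also belongs to the set $E_a$ of monomials of degree $j+a$ whose divisors of degree $j$ all lie in $L$, and $|E_a|\le(1+\kappa/j)^a|L|$ by (M3). For a uniformly random $c$, the expected number of such divisors is therefore at most
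\[
\sum_{a=1}^s2^p\left(\frac{1+\kappa/j}{q}\right)^a|L|.
\]
This is $o(H)$, since $(1+\kappa/j)/q=O(1/i+1/j)$. Choose a color $c$ for which the number is at most its expectation.
\end{proof}

\subsection{The construction}

Take $\DD$ from Definition \ref{rods} and $S\subseteq\DD_J$ from Lemma \ref{segment}. Since $g_J=(1-1/R+o(1))H$, we have $|S|=(1-o(1))H$.

\begin{algo}\label{greedy} {\bf Filling the last degrees one at a time.}
\step{1} Let $\OO^J$ be the union of $\PP(S)$ and the set of divisors of the monomials $wx_1^{r-J}$, for $w\in\DD_J-S$. Put $m_J=|S|$.
\step{2} For $j=J+1,\dots,r$, choose $m_j$ so that $L_j(m_j)\cup\OO^{j-1}_j$ has exactly $h_j$ elements, and put $\OO^j=\OO^{j-1}\cup\PP(L_j(m_j))$.
\end{algo}

\begin{teo}\label{middle} For all $p$ and $\varepsilon>0$ there is an integer $r_0$ such that Conjecture \ref{Stanley} holds for every $p$-paving matroid without coloops that has $r\ge r_0$ and $k\ge\varepsilon r$.
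\end{teo}
\begin{proof} Each $\OO^j$ is pure of degree $r$. We show by induction that it has $h_l$ monomials in each degree $l\le j$, that it has $o(H)$ monomials of higher degree, and that $m_j=(1-o(1))h_j$.

The order ideal $\OO^J$ agrees with $\DD$ in degrees at most $J$. A divisor of $wx_1^{r-J}$ of degree $j>J$ has the form $w'x_1^{j-J}$, where $w'\in\DD_J$ is obtained from $w$ by replacing at most $p$ factors with $x_1$. We must check that only $o(H)$ monomials $w'$ occur.

Suppose that $R=\infty$. Since $\QQ_J\subseteq S$, every $w\in\DD_J-S$ is divisible by $x_1$, and so is every $w'$. There are only $h_{J-1}=o(H)$ such monomials in $\DD_J$. Now suppose that $R<\infty$. Among the monomials of degree $J$ in $k$ variables, the complement of $S$ is a final segment of proportion $o(1)$. For fixed $b$, the multiples of $x_k^b$ form a final segment of proportion $R^{-b}+o(1)$. So eventually every $w$ is divisible by $x_k^b$, and every $w'$ by $x_k^{b-p}$. As $b$ is arbitrary, there are $o(H)$ monomials $w'$.

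For the induction step, $\OO^{j-1}_j$ has $o(H)$ elements. So $m_j$ exists, and $h_j-o(H)\le m_j\le h_j$. Lemma \ref{cover} gives
\[
\partial_j(m_j)\le(\rho_j/R+o(1))h_{j-1}<m_{j-1},
\]
because $\lim\rho_j<R$. Hence $\partial L_j(m_j)\subseteq L_{j-1}(m_{j-1})\subseteq\OO^{j-1}$. Step 2 therefore changes nothing below degree $j$, and it adds $o(H)$ monomials above degree $j$. The order ideal $\OO^r$ is the one we want.
\end{proof}

\section{Stanley's conjecture for small corank}\label{sec:corank}

In this section $M$ is cosimple and $p$-paving, $k\ge3$, and $k/r\to0$. There may now be only three variables, so we cannot rely on their number. Instead we start from all monomials of degree $r$ in $x_1,\dots,x_k$ and remove some of them in periodic patterns, one pattern for each kind of box.

Put $N=N(k,r)$ and $N'=N(k-1,r)$. Then $N'=o(N)$. For fixed $c$ we have $N(k,r-c)\sim N$ and $N(k-1,r-c)\sim N'$. The \emph{deficits} of $M$ are the numbers
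\[
d_s=N(k,r-s)-h_{r-s}\ge0.
\]
They vanish for $s\ge p$.

\subsection{Structural properties of the deficits}

For a box $\tau$, let $\tau_{>s}$ be the sum of its coefficients in degrees greater than $s$.

\begin{lem}\label{deficits} We have $d_0\ge d_1\ge\dots\ge d_p$. There are integers $m_\tau\ge0$, indexed by the boxes of degree at most $p$ and width at most $k-1$, with the following properties.
\begin{enumerate}
\item $d_s=(1+o(1))\sum_\tau m_\tau\tau_{>s}$, and $\sum_\tau m_\tau\tau(1)\le N$.
\item The box $1$ has multiplicity $m_1=\Omega(N)$.
\item For each $s$ with $d_s>0$, some box $\tau_{s+1}$ of degree $s+1$ has multiplicity $\Omega(d_s)$.
\end{enumerate}
\end{lem}
\begin{proof} By \eqref{dc} and \eqref{avg}, $\sum_eh_{r-s}(M\setminus e)=(k+s)h_{r-s}-(s+1)h_{r-s-1}$. Subtracting this from the same identity for the uniform matroid gives
\[
\sum_ed_s(M\setminus e)=(k+s)d_s-(s+1)d_{s+1}\le(k+s)d_s.
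\]
Since $k=o(n)$, Markov's inequality provides an element $e$ with $d_s(M\setminus e)=o(d_s)$ for all $s\le p$. For this $e$, Lemma \ref{circuits} becomes
\[
d_s-d_{s+1}=d_s(M\setminus e)+A_{s+1}.
\]
So the deficits are non-increasing, and $\sum_{l>s}A_l=(1-o(1))d_s$, this sum being at most $d_s$. Since $A_0=N-d_0$, we also get $(1-o(1))N\le A(1)\le N$.

Each $M/C$ is cosimple, of rank at most $p$ and corank $k-1$. Decompose each $a_{M/C}$ by Lemma \ref{boxes}, and let $m_\tau$ be the total multiplicity of $\tau$. Then $A=\sum m_\tau\tau$, which proves statement 1. The number of boxes is at least $2^{-p}A(1)$, and the number of degree greater than $s$ is at least $2^{-p}\sum_{l>s}A_l$. Statements 2 and 3 now follow from the inequality in Lemma \ref{boxes}.
\end{proof}

Pass to a subsequence along which each $d_s/N'$ converges in $[0,\infty]$. Note that $g_{r-s}=N(k-1,r-s)-d_s+d_{s+1}$. If all the limits are zero, then $g_r>0$ and we are done. Otherwise let $s_0<p$ be the largest index with a positive limit, and put $J=r-s_0-1$. Then $g_J>0$, so Definition \ref{rods} provides $\QQ$. Observe that
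\begin{equation}\label{scales}
d_s=o(N')\ \text{ for }s>s_0,\qquad N'=O(d_s)\ \text{ for }s\le s_0.
\end{equation}

\begin{lem}\label{final} Fix $c$, and let $G$ be a final segment of the monomials of degree $r-c$ in $x_2,\dots,x_k$, with $|G|=o(N')$. Then $G$ has $o(N')$ multiples of degree at most $r$ in these variables.
\end{lem}
\begin{proof} Let $m$ be minimal with $N(k-1,m)\ge|G|$. Every member of $G$ is divisible by $x_k^{r-c-m}$, so $G$ has at most $N(k-1,m+c)$ multiples in each degree. If $m>k$, this number is at most $2^{c+1}N(k-1,m-1)<2^{c+1}|G|$. If $m\le k$, it is at most $N'(k+c+1)/(r+1)$, because $N(k-1,l)/(l+1)$ is non-decreasing in $l$ when $k\ge3$.
\end{proof}

\subsection{Three kinds of holes}

The \emph{depth} of a monomial in $x_1,\dots,x_k$ is $r$ minus its degree. Suppose that some monomials of degree $r$ have been declared \emph{holes}. Call a monomial of degree at most $r$ \emph{missing} if all its multiples of degree $r$ are holes. The monomials that are not missing form a pure order ideal. So it suffices to arrange that exactly $d_s$ monomials of depth $s$ are missing for $0\le s\le p$. Since $d_p=0$, no deeper monomial is then missing.

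Our set of holes will be a union of \emph{pieces}, and two holes in different pieces will differ by more than $p$ in some exponent. Such holes have no common divisor of depth at most $p$. The numbers of missing monomials can therefore be computed for each piece separately and added.

\medskip\noindent{\bf The first piece.} Let $\mathfrak a$ be the ideal in $x_2,\dots,x_k$ generated by the monomials of degree at most $J$ that are not in $\QQ$. The holes are the monomials $ux_1^a$ of degree $r$ with $u\in\mathfrak a$. They have $a<p$, because $\QQ$ contains every monomial of degree at most $r-p$ in these variables. A monomial $ux_1^a$ is missing exactly when $u\in\mathfrak a$. So this piece produces exactly $d_s$ missing monomials at each depth $s>s_0$. By \eqref{scales} and Lemma \ref{final}, it produces $o(N')$ at every depth.

\medskip\noindent{\bf Strips.} Let $0\le s\le s_0$, and put $b=3p(s+1)$. Let $G$ be a final segment of the monomials of degree $r-s-b$ in $x_2,\dots,x_k$, of any prescribed size that is $o(N')$. The holes of the \emph{strip of depth $s$} are the multiples of degree $r$ of members of $x_1^bG$. Their $x_1$-exponents lie between $b$ and $b+s$.

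By multiplying a monomial by a power of $x_1$, or by a power of $x_2$, we see that it is missing exactly when it is a multiple of a member of $x_1^bG$. So the strip produces exactly $|G|$ missing monomials at depth $s$, and none deeper. By Lemma \ref{final}, it produces $o(N')$ at smaller depths.

\medskip\noindent{\bf Patches.} Put $q=\min\{k-1,p+1\}\ge2$ and $Y=3p(p+1)$. The \emph{position} of a monomial is the vector $z\in\mathbb N^q$ of its exponents of $x_2,\dots,x_{q+1}$, and $|z|$ is the sum of these exponents. Choose $\ell\to\infty$ and $\delta\to0$ with $\ell^q=o(\delta r/k)$, and tile $\mathbb N^q$ by cubes $z^0+[0,\ell)^q$. The \emph{mass} of a cube is the number of monomials of degree $r$ whose position lies in it. A cube is \emph{usable} if $|z|\le(1-\delta)r$ at all its points.

\begin{lem}\label{cubes} Each cube has mass $o(N')$, and the usable cubes have total mass $(1-o(1))N$. Let $z$ be within distance $p$ of a usable cube of mass $m$ in each coordinate, and let $s\le p$. Then $(1+o(1))m/\ell^q$ monomials of depth $s$ have position $z$, and all but $o(m/\ell^q)$ of them are divisible by $x_1^Y$. These estimates are uniform.
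\end{lem}
\begin{proof} Exactly $N(k-q,j-|z|)$ monomials of degree $j$ have position $z$. So each mass is at most $\ell^qN(k-2,r)\le\ell^qN'k/r=o(N')$.

The points of the unusable cubes satisfy $|z|>(1-2\delta)r$. Since $N(k-q,r-|z|)$ is non-increasing in $|z|$, their share of the mass is at most their share of the lattice points with $|z|\le r$. This share is $o(1)$.

Finally, $N(k-q,l+1)/N(k-q,l)\le1+2k/(\delta r)$ for $l\ge\delta r/2$. So changing the second argument by $O(\ell)$ in this range changes the count by a factor $1+o(1)$. This proves the remaining statements.
\end{proof}

Let $\tau$ be one of the boxes of Lemma \ref{deficits}. Its width is at most $q$, so we may pad its parameters with zeros to obtain $\lambda_1,\dots,\lambda_q$. Call $z$ \emph{marked} if $\lambda_l+1$ divides $z_l$ for every $l$. The holes of the \emph{patch of type $\tau$} on a usable cube $z^0+[0,\ell)^q$ are the monomials of degree $r$ that are divisible by $x_1^Y$ and have an unmarked position in $z^0+[0,\ell-p)^q$.

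\begin{lem}\label{patch} A patch of type $\tau$ on a cube of mass $m$ produces no missing monomials of depth at least $\deg\tau$. At each smaller depth $s$ it produces $(\tau_{>s}/\tau(1)+o(1))m$ of them.
\end{lem}
\begin{proof} Let $\nu(z)$ be the least value of $|v|$ over the vectors $v\in\mathbb N^q$ for which $z+v$ is marked. Over one period, the generating polynomial of $\nu$ is $\tau$. In particular $\nu\le\deg\tau$.

Consider a monomial of depth $s$ and position $z$. If $\nu(z)\le s$, it has a multiple of degree $r$ with a marked position, so it is not missing. If $\nu(z)>s$, it is missing provided that it is divisible by $x_1^Y$ and that $z\in z^0+[0,\ell-2p)^q$. Every missing monomial has its position within distance $p$ of the cube in each coordinate. Now apply Lemma \ref{cubes}, and recall that $\ell\to\infty$.
\end{proof}

The first piece, the strips of different depths, and the patches on different cubes satisfy the separation condition above.

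\subsection{The construction}

\begin{algo}\label{holes} {\bf Choosing the holes.}
\step{1} Take the first piece.
\step{2} For each box $\tau$ with $1\le\deg\tau\le s_0+1$, other than $\tau_1,\dots,\tau_{s_0+1}$, put patches of type $\tau$ on unused usable cubes of total mass $m_\tau\tau(1)+o(N')$.
\step{3} For $s=s_0,s_0-1,\dots,0$, do the following.
\begin{enumerate}
\item Add patches of type $\tau_{s+1}$ on unused usable cubes, one at a time. Stop when the next patch would raise the number of missing monomials of depth $s$ above $d_s$.
\item Add a strip of depth $s$ that raises this number to exactly $d_s$.
\end{enumerate}
\end{algo}

\begin{teo}\label{corank} In a sequence of cosimple $p$-paving matroids with $k\ge3$ and $k/r\to0$, all but finitely many members satisfy Conjecture \ref{Stanley}.
\end{teo}
\begin{proof} After Step 1 the counts at depths greater than $s_0$ are correct, and no later piece affects them. Likewise, round $s$ of Step 3 does not affect depths greater than $s$. It remains to check that each round can be carried out. Suppose for the moment that the cubes do not run out. We show by descending induction that round $s$ succeeds, and that it uses cubes of total mass $m_{\tau_{s+1}}\tau_{s+1}(1)+o(d_s)$.

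By Lemma \ref{deficits} and \eqref{scales}, the boxes of degree greater than $s_0+1$ have total multiplicity $o(N')$. The first piece and the earlier strips produce $o(N')$ missing monomials. Also $N'=O(d_s)$, and $d_l\le d_s$ for $l>s$. So by Lemma \ref{patch} and the induction hypothesis, the number of missing monomials of depth $s$ at the start of round $s$ is
\[
\sum_{\tau\ne\tau_{s+1}}m_\tau\tau_{>s}+o(d_s)=d_s-m_{\tau_{s+1}}+o(d_s).
\]
This is less than $d_s$, since $m_{\tau_{s+1}}=\Omega(d_s)$. A patch of type $\tau_{s+1}$ and mass $m$ adds $(1/\tau_{s+1}(1)+o(1))m$ missing monomials of depth $s$, and $m=o(N')$. So the patches use the stated mass and leave a shortfall of $o(N')$, which a strip supplies exactly.

The total mass required at any stage is thus at most
\[
\sum_{\deg\tau\ge1}m_\tau\tau(1)+o(N)\le N-m_1+o(N).
\]
Since $m_1=\Omega(N)$, Lemma \ref{cubes} shows that the usable cubes do not run out.
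\end{proof}

\section{The main theorem and its consequences}

\begin{proof}[Proof of Theorem \ref{main}] Suppose that there is a sequence of loopless cosimple $p$-paving counterexamples with $n\to\infty$. Matroids of corank at most two satisfy the conjecture \cite{DKK}, so $k\ge3$. After passing to a subsequence, one of three things happens: $r$ is constant; $r\to\infty$ and $k/r$ is bounded away from zero; or $k/r\to0$. These contradict Theorems \ref{rank}, \ref{middle} and \ref{corank}, respectively.
\end{proof}

A $3$-connected matroid with at least four elements is loopless and cosimple. This gives the first of the following statements, and the second follows by inverting the function $n_0$.

\begin{cor} For every $p$, at most finitely many $3$-connected $p$-paving matroids violate Conjecture \ref{Stanley}. Moreover, there is a function $f$ tending to infinity such that the conjecture holds for every loopless cosimple matroid whose circuits all have more than $r-f(n)$ elements.
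\end{cor}

\begin{cor}\label{curves} Let $X$ be a smooth projective curve of genus $p\ge1$ over an algebraically closed field, embedded by a complete linear system of degree $m\ge2p+1$. The matroid of any $n\ge\max\{n_0(p),m+3\}$ distinct points of $X$ satisfies Conjecture \ref{Stanley}.
\end{cor}
\begin{proof} A hyperplane contains at most $m$ of the points. So the matroid has rank $r=m-p+1$ and is cosimple. By Riemann--Roch, any $m-2p+1=r-p$ of the points are independent.
\end{proof}

Cosimplicity entered the proof only through the second statement of Lemma \ref{boxes}, which supplies boxes of every degree to absorb the errors. That statement can fail when there are elements in series. For example, if $M$ is a circuit then $a_M$ is a single box. To remove the hypothesis from Theorem \ref{main}, one would need another source of exact corrections in Sections \ref{sec:rank} and \ref{sec:corank}.

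\end{document}
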